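# Divide and color percolation at criticality in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2001, Häggström introduced the divide and color model: run Bernoulli bond percolation with parameter $p$, then paint each cluster black with probability $r$. The black vertices percolate once $r$ exceeds a critical value $r_c(p)$. On $\mathbb Z^2$ it is known that $r_c(p)\ge 1/2$ for $p<p_c$ and that $r_c(p_c)=1$. We treat the nearest-neighbor lattice in dimensions $d\ge 11$ and sufficiently spread-out lattices in dimensions $d>6$, and find the opposite behavior: $r_c(p_c)=0$. As $p\uparrow p_c$, the critical value is of order $p_c-p$ for $d\ge9$ and of order $(p_c-p)^{1/2}$ for $d=7$. For $d=8$ we determine it up to a logarithm. In any dimension, $r_c(p_c)$ can vanish only if hyperscaling fails.

## 1. Introduction

The divide and color model of Häggström [15] is built in two stages. First, each edge of a graph is opened independently with probability $p$. Then each open cluster is painted black with probability $r$ and white otherwise, independently of the other clusters. Two black clusters joined by a closed edge lie in the same black component, so the black vertices may percolate even though every cluster is finite. Let $r_c(p)$ be the threshold in $r$ for this to happen. Our aim is to determine $r_c(p)$ at and just below the bond threshold $p_c$.

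The value $r_c(0)$ is the site percolation threshold, and $r_c(p)=0$ for $p>p_c$. In between, the following is known.

(a) On a graph of maximal degree $\Delta$, Bálint, Beffara and Tassion [5] proved
$$1-\frac{1-r_c(0)}{(1-p)^{\Delta}}\le r_c(p)\le \frac{r_c(0)}{(1-p)^{\Delta}}.$$

(b) On $\mathbb Z^2$, Bálint, Camia and Meester [7] proved that $r_c(p)\ge1/2$ for $p<p_c$ and that $r_c(p_c)=1$.

(c) On $\mathbb Z^2$, the function $r_c$ is continuous on $[0,p_c)$ [5]. Numerical estimates are given in [6].

So in the plane $r_c$ jumps at $p_c$. The proofs of (b) and (c) use planar duality, and the upper bound in (a) never falls below $r_c(0)$. To our knowledge it has been open, in every dimension $d\ge3$, whether the jump persists and whether the model at $p_c$ has a subcritical phase at all. We answer both questions in high dimensions.

### 1.1 High-dimensional setting

Fix a range $R\ge1$, and join $x,y\in\mathbb Z^d$ by an edge when $0<\|x-y\|_1\le R$. Let $\Delta$ be the degree. We write $\|x\|$ for the sup norm, $\langle x\rangle=\|x\|\vee1$ and $\Lambda_n=[-n,n]^d\cap\mathbb Z^d$. The diameter $\operatorname{diam}$ refers to the sup norm, while *intrinsic* distances are measured along open paths.

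A *cluster* is always an open bond cluster, viewed as a graph. The cluster of $x$ is $\mathcal C(x)$, and it has $|\mathcal C(x)|$ vertices. Let $\tau_p(x,y)$ and $\tau_p(x,y,z)$ be the probabilities that the listed vertices lie in one cluster. The constants $c,C$, and those implicit in $\asymp$, depend only on $d$ and $R$.

**Assumption 1.1.** $d>6$ and $\tau_{p_c}(0,x)\asymp\langle x\rangle^{2-d}$.

This holds for $R=1$ and $d\ge11$ [12, 17], and for every $d>6$ when $R$ is large [18].

**Definition 1.2 (Quantities of interest).** Let $\theta(p,r)$ be the probability that the origin lies in an infinite connected set of black vertices, and let $r_c(p)=\inf\{r:\theta(p,r)>0\}$. Let $N_p(n)$ be the expected number of clusters of diameter at least $n$ that meet $\Lambda_n$, and let $N_p^*=\sup_{n\ge1}N_p(n)$.

### 1.2 Known estimates

Besides the Harris, BK and tree-graph [3] inequalities, we use four consequences of Assumption 1.1.

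**(E1)** For $p\le p_c$, $\ \mathbb P_p(\operatorname{diam}\mathcal C(0)\ge n)\le Cn^{-2}e^{-cn\sqrt{p_c-p}}$. See [23] for $p=p_c$ and [11, 21] in general.

**(E2)** For all $p$, $\ \mathbb P_p(|\mathcal C(0)|\ge s)\le C\big(s^{-1/2}+(p-p_c)_+\big)$. See [8] and [20, Section 2]. In particular all clusters are finite at $p_c$.

**(E3)** For $p\le p_c$, the probability that some vertex is at intrinsic distance $k$ from $0$ is at most $C/k$. In [22] this is proved at $p_c$ uniformly over subgraphs, which covers $p<p_c$.

**(E4)** For $p\le p_c$, $\ \sum_{\|x\|=n}\mathbb P_p(0\leftrightarrow x\text{ in }\Lambda_n)\le C$. See [19, Theorem 1.5(a)].

## 2. Results

### 2.1 The critical value at and near $p_c$

**Theorem 2.1.** *Under Assumption 1.1, $r_c(p_c)=0$. Moreover, for $0<\varepsilon\le p_c$:*

*(a) if $d\ge9$, then $r_c(p_c-\varepsilon)\asymp\varepsilon$;*

*(b) if $d=8$, then $c\,\varepsilon\le r_c(p_c-\varepsilon)\le C\varepsilon\log(1/\varepsilon)$;*

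*(c) if $d=7$, then $r_c(p_c-\varepsilon)\asymp\varepsilon^{1/2}$.*

Thus $r_c$ is continuous at $p_c$. Its exponent is not constant above the upper critical dimension, unlike the usual mean-field exponents.

**Corollary 2.2.** *Under Assumption 1.1, color the critical clusters independently from a finite or countable palette in which each color has positive probability. Then almost surely every color has an infinite component.*

We do not close the logarithmic gap in (b). The count in Section 3.1 suggests the answer.

**Conjecture 2.3.** For $d=8$, $r_c(p_c-\varepsilon)\asymp\varepsilon\log(1/\varepsilon)$.

The proof also gives the density of the infinite black component.

**Theorem 2.4.** *Under Assumption 1.1 with $d\ge9$, $\theta(p_c,r)\asymp r^2$ for $0<r\le1$.*

### 2.2 A lower bound in every dimension

**Theorem 2.5.** *Let $d\ge2$, and suppose that all clusters are almost surely finite at $p$. Then $r_c(p)\ge c/(1+N_p^*)$.*

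Finiteness of $N^*_{p_c}$ is a form of hyperscaling. It is expected to hold for $d\le5$ [1, 10], and we do not prove it. Table 1 collects the conclusions.

| Dimension | $r_c(p_c)$ | $r_c(p_c-\varepsilon)$ |
|---|---|---|
| $2$ (square lattice) | $1$ [7] | at least $1/2$ [7] |
| $3,4,5$ | positive, if hyperscaling holds | not determined |
| $7$ | $0$ | $\asymp\varepsilon^{1/2}$ |
| $8$ | $0$ | between $c\varepsilon$ and $C\varepsilon\log(1/\varepsilon)$ |
| $\ge9$ | $0$ | $\asymp\varepsilon$ |

*Table 1. The last three rows are under Assumption 1.1.*

## 3. Discussion and related work

### 3.1 Proof techniques and overview: touching clusters

This subsection is heuristic. As noted in [5], the model is site percolation on the graph obtained by contracting every cluster to a vertex. In mean-field settings, contracting critical clusters produces heavy-tailed degrees; see [9] for the configuration model. On $\mathbb Z^d$ the question is how many *distinct* large neighbors a large cluster has.

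Consider the clusters of diameter about $L$, which exist as long as $p_c-p\lesssim L^{-2}$. Each has about $L^4$ boundary edges, and a fraction $L^{-2}$ of these lead to another cluster of the same scale. Two such clusters that touch do so in about $\sum_{x\in\Lambda_L}\langle x\rangle^{8-2d}\asymp J(L)$ places, where
$$J(L)=\begin{cases}L,&d=7,\\ \log L,&d=8,\\ 1,&d\ge9.\end{cases}$$
Each therefore has about $L^2/J(L)$ distinct neighbors of its own scale, and black should percolate when $r\gg J(L)/L^2$.

The difficulty is that distinct clusters are dependent, and revealing the white ones would leave many obstacles. We avoid revealing them. We certify clusters as black using a sparse set of random seeds, which is a ghost field in the sense of [2], and we grow the cluster of each seed from its own independent percolation configuration. A second moment argument shows that the independent copies form long chains. We then show that passing from the copies to the true clusters rarely breaks a link.

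### 3.2 Sprinkling, capacity and Poisson soups

Gu, Hutchcroft and Li [14] link critical clusters in neighboring boxes by opening additional edges. In such sprinkling, each contact is a new chance to connect. In the present model a cluster has one color however many contacts it makes, and this causes the different exponent for $d=7$.

Bounding hitting probabilities from below through the energy with kernel $\langle x\rangle^{4-d}$ follows Asselah, Schapira and Sousi [4]; see also [25]. Our independent copies form a discrete version of the Poisson zoo of Ráth and Rokob [24], who used capacity and dynamic renormalization to prove percolation of random walk traces at all intensities. The proof of Theorem 2.5 adapts Gouéré's recursion for the Boolean model [13].

## 4. Proofs: preliminary estimates and constructions

### 4.1 Overview

Assumption 1.1 is in force in Sections 4 and 5. Section 4.2 records diagram bounds. Section 4.3 shows that large clusters are often regular, and Section 4.4 counts the regular clusters that touch a given one. Section 4.5 builds the model from independent clusters. Theorem 2.1 is proved in Section 5 and the other results in Section 6.

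### 4.2 Diagram bounds

Let $G(x)=\langle x\rangle^{2-d}$ and $G_2=G*G$, so that $G_2(x)\asymp\langle x\rangle^{4-d}$. For $n\ge3$ and every $z$,
$$\sum_{x\in\Lambda_n}G(x-z)\le Cn^2,\qquad \sum_{x\in\Lambda_n}G_2(x)\le Cn^4,\qquad \sum_{x\in\Lambda_n}G_2(x)^2\le CJ(n).\tag{4.1}$$
For finite sets $S,S'$, define the energies
$$\mathcal E(S,S')=\sum_{x\in S}\sum_{y\in S'}G_2(x-y),\qquad \mathcal E(S)=\mathcal E(S,S).$$
Since $\mathcal E(S,S')$ is the $\ell^2$ inner product of $G*\mathbf 1_S$ and $G*\mathbf 1_{S'}$,
$$\mathcal E(S,S')\le\sqrt{\mathcal E(S)\,\mathcal E(S')}.\tag{4.2}$$

**Lemma 4.1.** *(a) For $p\le p_c$,*
$$\tau_p(x,y,z)\le C\big(G(x-y)+G(x-z)\big)\,G_2(y-z).$$

*(b) There is $\eta\in(0,p_c/2)$ such that $\tau_p(x,y)\ge cL^{2-d}$ whenever $L\ge1$, $\|x-y\|\le6L$ and*
$$p_c-\eta L^{-2}\le p\le p_c.\tag{4.3}$$

*Proof.* (a) The tree-graph inequality bounds $\tau_p(x,y,z)$ by $C\sum_aG(a-x)G(a-y)G(a-z)$. By symmetry, assume $m:=\|x-y\|\le\|x-z\|$. The terms with $\|a-x\|\ge m/2$ sum to at most $CG(x-y)G_2(y-z)$. The other terms sum to at most
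$$Cm^2G(x-y)G(x-z)\le CG(x-y)\langle x-z\rangle^{4-d}.$$
This is enough, because $\|y-z\|\le2\|x-z\|$.

(b) Couple all parameters through uniform edge labels. Suppose $x\leftrightarrow y$ at $p_c$ but not at $p$. Then some edge with label in $(p,p_c]$ has its two endpoints disjointly connected to $x$ and $y$ at $p_c$, without using that edge. By BK,
$$\tau_p(x,y)\ge\tau_{p_c}(x,y)-C(p_c-p)G_2(x-y)\ge(c-C'\eta)\,G(x-y).$$
Take $\eta$ small. ∎

For the rest of this section, $L\ge\max(3,R)$ is an integer and $p$ satisfies (4.3).

### 4.3 Tame clusters

**Definition 4.2.** Given an integer $A\ge6$, a cluster $\mathcal C$ is *tame* if its intrinsic diameter is at most $AL^2$ and
$$|\mathcal C|\le AL^4,\qquad \operatorname{diam}\mathcal C\le AL,\qquad \mathcal E(\mathcal C)\le A^4L^4J(L).$$
A translate $B$ of $\Lambda_L$ is a *target* for $y$ if $2L\le\|x-y\|\le6L$ for all $x\in B$.

**Lemma 4.3.** *There are constants $A$ and $\delta,c_0>0$ such that, whenever $B$ is a target for $y$,*
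$$\mathbb P_p\big(\mathcal C(y)\text{ is tame and }|\mathcal C(y)\cap B|\ge2\delta L^4\big)\ge c_0L^{-2}.$$

*Proof.* Let $X=|\mathcal C(y)\cap B|$. Lemma 4.1 and (4.1) give $\mathbb EX\ge cL^2$ and $\mathbb EX^2\le CL^6$. By (E1), $\mathbb P(X>0)\le CL^{-2}$. Hence $\mathbb E[X;X<2\delta L^4]\le C\delta L^2$, which is at most $\frac12\mathbb EX$ for small $\delta$. By Cauchy–Schwarz, $\mathbb P(X\ge2\delta L^4)\ge2c_0L^{-2}$ for some $c_0>0$ that does not depend on $A$.

By (E1)–(E3), the conditions on the volume and the two diameters fail with probability at most $CA^{-1/2}L^{-2}$. When they hold, $\mathcal C(y)\subseteq y+\Lambda_{AL}$. By Lemma 4.1(a) and (4.1),
$$\mathbb E\,\mathcal E\big(\mathcal C(y)\cap(y+\Lambda_{AL})\big)\le C(AL)^2J(2AL)\le CA^3L^2J(L).$$
Markov's inequality shows that the energy condition removes a further probability of at most $CA^{-1}L^{-2}$. Take $A$ large. ∎

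We fix $A,\delta,c_0$ from now on.

### 4.4 Touching a tame cluster

In every finite cluster, choose by a deterministic rule an intrinsic geodesic $\gamma(g,x)$ for each ordered pair of vertices.

**Definition 4.4.** Let $B$ be a box and let $T,\mathcal O$ be sets of vertices. A vertex $g\in B$ is *suitable for* $(T,\mathcal O)$ if $\mathcal C(g)$ is tame, $\mathcal C(g)$ meets $T$, and the set
$$\{x\in\mathcal C(g)\cap B:\ \gamma(g,x)\cap\mathcal O=\emptyset\}\tag{4.4}$$
has at least $\delta L^4$ elements.

**Lemma 4.5.** *There are constants $c_1>0$ and $L_1$ such that the following holds for $L\ge L_1$. Let $T$ be a deterministic subset of some tame cluster, with $|T|\ge\delta L^4$. Let $B$ be a target for every vertex of $T$. Let $\mathcal O$ be a deterministic union of at most $(2A+1)^2$ tame clusters, which need not be disjoint. Then*
$$\sum_{g\in B}\mathbb P_p\big(g\text{ is suitable for }(T,\mathcal O)\big)\ge c_1L^6/J(L).$$

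*Proof.* Let $Z_g=|\mathcal C(g)\cap T|\,\mathbf 1\{g\text{ is suitable}\}$. Then
$$\sum_{g\in B}Z_g=\sum_{y\in T}\#\{g\in\mathcal C(y)\cap B:\ g\text{ is suitable}\}.$$
For $y\in T$, let $F_y$ be the event in Lemma 4.3. Let $Y_y$ count the pairs $(g,x)\in(\mathcal C(y)\cap B)^2$ for which $\gamma(g,x)$ meets $\mathcal O$. On $F_y$, each unsuitable $g\in\mathcal C(y)\cap B$ contributes at least $\delta L^4$ such pairs. Therefore
$$\sum_{g\in B}Z_g\ge\sum_{y\in T}\Big(2\delta L^4\,\mathbf 1_{F_y}-\frac{Y_y}{\delta L^4}\Big).\tag{4.5}$$

Suppose $g,x\in\mathcal C(y)$ and $\gamma(g,x)$ passes through $z\in\mathcal O$. Follow an open path from $y$ until it first meets $\gamma(g,x)$, at a vertex $a$. Up to exchanging $g$ and $x$, the connections $y\leftrightarrow a$, $a\leftrightarrow g$, $a\leftrightarrow z$ and $z\leftrightarrow x$ occur disjointly. Apply BK, and sum first over $g,x\in B$ using (4.1) and then over $a$. This gives
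$$\mathbb EY_y\le CL^4\sum_{z\in\mathcal O}G_2(y-z).$$
By (4.2) and tameness, $\mathcal E(T,\mathcal O)\le CL^4J(L)\le CL^5$. So (4.5) and Lemma 4.3 yield, for large $L$,
$$\sum_{g\in B}\mathbb EZ_g\ge2\delta^2c_0L^6-C\,\mathcal E(T,\mathcal O)\ge\delta^2c_0L^6.$$
On the other hand, Lemma 4.1(a) and (4.1) give
$$\sum_{g\in B}\mathbb EZ_g^2\le\sum_{y,y'\in T}\sum_{g\in B}\tau_p(g,y,y')\le CL^2\mathcal E(T)\le CL^6J(L).$$
The lemma follows from the Cauchy–Schwarz inequality
$$\Big(\sum_g\mathbb EZ_g\Big)^2\le\sum_g\mathbb P(Z_g>0)\,\sum_g\mathbb EZ_g^2.\qquad∎$$

### 4.5 Building the model from independent clusters

We call the points of $\mathbb Z_+^2\times\{0\}^{d-2}$ *sites*, and write $o$ for the corner site. For a site $v$, let $B_v=4L(v+e_1)+\Lambda_L$. Then $B_o$ is a target for the origin. If $u$ and $v$ are nearest-neighbor sites, then $B_v$ is a target for every vertex of $B_u$.

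Order the sites by increasing $v_1+v_2$, with ties broken in a fixed way. Order the vertices of $W=\bigcup_{v\ne o}B_v$ box by box, and put the origin before all of them.

Fix $h\le1/2$ with $hAL^4\le r$. Each vertex of $W$ is a *seed* with probability $h$, independently. The origin is always a seed, and we assign it to the site $o$. Give each $g\in W\cup\{0\}$ an independent bond percolation $\omega_g$ with parameter $p$, and define:

- $\mathcal D_g$, the cluster of $g$ in the restriction of $\omega_g$ to $g+\Lambda_{AL}$;
- $\mathcal X_g$, the set of vertices outside $g+\Lambda_{AL}$ joined to $\mathcal D_g$ by an $\omega_g$-open edge.

If the $\omega_g$-cluster of $g$ is tame, then it equals $\mathcal D_g$ and $\mathcal X_g=\emptyset$. We also have
$$\mathbb E|\mathcal D_g|\le CL^2,\qquad \mathbb E|\mathcal X_g|\le C.\tag{4.6}$$
The first bound is (4.1). The second follows from (E4) and Harris' inequality, since a vertex of the box with a neighbor outside is equal or adjacent to a boundary vertex of the box.

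**Construction 4.6.** Treat the seeds in order.

1. For a seed $g$, let $S_g$ be the union of the sets $\mathcal K_{g'}$ over earlier seeds $g'$.
2. Let $\mathcal K_g$ be the set of vertices joined to $g$ by an $\omega_g$-open path in $(g+\Lambda_{AL})\setminus S_g$. This set is empty if $g\in S_g$, and always $\mathcal K_g\subseteq\mathcal D_g$.
3. Set $\omega=\omega_g$ on every edge that has an endpoint in $\mathcal K_g$ and no endpoint in $S_g$.

On the edges that are never assigned, take $\omega$ from one more independent percolation.

The set $\mathcal K_g$ can be found by examining, one at a time, exactly the edges in step 3. Each of them is still unassigned, and its state is read from a fresh Bernoulli variable. Hence $\omega$ is a bond percolation with parameter $p$, independent of the set of seeds.

We now color the clusters of $\omega$. The cluster of the origin is black with probability $r$, independently of everything else. Any other cluster $\mathcal C$ is *forced* if it contains a seed and $|\mathcal C|\le AL^4$. Given $\omega$, the clusters are forced independently, with probabilities $q_{\mathcal C}\le hAL^4\le r$. Paint the forced clusters black, and paint each remaining cluster black with probability $(r-q_{\mathcal C})/(1-q_{\mathcal C})$, independently. The result is the divide and color model with parameters $(p,r)$.

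**Lemma 4.7.** *Let $g$ be a seed with $g\notin S_g$ and $\mathcal X_g=\emptyset$. Suppose $\mathcal D_g\cap\mathcal X_{g'}=\emptyset$ for all earlier seeds $g'$. Then $\mathcal K_g$ is the vertex set of the $\omega$-cluster of $g$.*

*Proof.* The set $\mathcal K_g$ is connected in $\omega$. Consider an edge $\{x,x'\}$ with $x\in\mathcal K_g$ and $x'\notin\mathcal K_g$.

If $x'\notin S_g$, the edge was copied from $\omega_g$. If it were open, we would have $x'\in\mathcal K_g\cup\mathcal X_g$, which is false.

Otherwise $x'\in\mathcal K_{g'}$ for an earlier seed $g'$, and the edge was copied from $\omega_{g'}$. If it were open, we would have $x\in\mathcal K_{g'}\cup\mathcal X_{g'}$. This is also false, since $x\in\mathcal D_g\setminus S_g$. ∎

## 5. Proof of Theorem 2.1

### 5.1 Lower bound on the critical value

**Proposition 5.1.** *For $p\le p_c$,*
$$\theta(p,r)\le r\,\mathbb P_{p+(1-p)r}(|\mathcal C(0)|=\infty).$$
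*In particular $r_c(p)\ge p_c-p$.*

*Proof.* Condition on the bond configuration, and form the locally finite simple graph whose vertices are the clusters and whose edges join adjacent clusters. By Hammersley's comparison [16], the probability that a given vertex lies in an infinite component of site percolation with parameter $r$ is at most $r$ times the same probability for bond percolation with parameter $r$.

Now open each closed lattice edge independently with probability $r$. This opens the edges of the cluster graph independently, each with probability at least $r$. It also produces bond percolation on $\mathbb Z^d$ with parameter $p+(1-p)r$. ∎

This proves the lower bounds in parts (a) and (b). For part (c) we use Theorem 2.5, whose proof in Section 6.1 is independent of this section, together with the next estimate.

**Lemma 5.2.** *For $p=p_c-\varepsilon$ with $0<\varepsilon\le p_c/2$, we have $N_p^*\le C\varepsilon^{-(d-6)/2}$.*

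*Proof.* Write $\mathcal C=\mathcal C(0)$ and $D=\operatorname{diam}\mathcal C$. Count each cluster by giving weight $1/|\mathcal C(x)|$ to each of its vertices $x$. By translation invariance,
$$N_p(n)\le\mathbb E_p\Big[\frac{(D+2n+1)^d}{|\mathcal C|};\,D\ge n\Big]\le4^d\,\mathbb E_p\Big[\frac{D^d}{|\mathcal C|}\Big].$$
Let $U_{n,s}=\{D\ge n,\ s\le|\mathcal C|<2s\}$. It follows that
$$N_p^*\le C\sum_{n,s}n^ds^{-1}\,\mathbb P_p(U_{n,s}),\tag{5.1}$$
where $n$ and $s$ run over the powers of $2$. For fixed $n$, the terms with $s>n^4$ contribute at most $Cn^{d-6}e^{-cn\sqrt\varepsilon}$, by (E1).

For $s\le n^4$, put $t=p_cs^{-1/2}/4$. A possible value $H$ of $\mathcal C$ with fewer than $2s$ vertices has probability $p^i(1-p)^j$, where $i+j\le2\Delta s$. Therefore
$$\frac{\mathbb P_p(\mathcal C=H)^2}{\mathbb P_{p+t}(\mathcal C=H)\,\mathbb P_{p-t}(\mathcal C=H)}=\Big(1-\frac{t^2}{p^2}\Big)^{-i}\Big(1-\frac{t^2}{(1-p)^2}\Big)^{-j}\le C.$$
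Sum over $H$ using Cauchy–Schwarz, and apply (E2) at $p+t$ and (E1) at $p-t$:
$$\mathbb P_p(U_{n,s})\le C\sqrt{\mathbb P_{p+t}(|\mathcal C|\ge s)\,\mathbb P_{p-t}(D\ge n)}\le Cs^{-1/4}n^{-1}e^{-cn\sqrt\varepsilon}e^{-cns^{-1/4}}.$$
For fixed $n$, these terms contribute to (5.1) at most
$$Cn^{d-6}e^{-cn\sqrt\varepsilon}\sum_s\big(ns^{-1/4}\big)^5e^{-cns^{-1/4}}\le Cn^{d-6}e^{-cn\sqrt\varepsilon}.$$
Summing over $n$ completes the proof. ∎

For $d=7$, Theorem 2.5 now gives $r_c(p_c-\varepsilon)\ge c\,\varepsilon^{1/2}$ when $\varepsilon\le p_c/2$. For larger $\varepsilon$ this bound follows from Proposition 5.1.

### 5.2 Upper bound on the critical value

**Proposition 5.3.** *There are constants $M$ and $L_0$ such that, if $L\ge L_0$, $p$ satisfies (4.3) and $MJ(L)/L^2\le r\le1$, then*
$$\theta(p,r)\ge \frac{c_0\,r}{2L^2}.$$

Since $J(L)/L^2\to0$, this shows that $r_c(p_c)=0$. Taking $L=\lfloor\sqrt{\eta/\varepsilon}\rfloor$ gives the upper bounds in (a)–(c) for small $\varepsilon$. For the remaining $\varepsilon$ they follow from $r_c\le1$. So the proposition completes the proof of Theorem 2.1.

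We prove it in three steps, using Section 4.5 with
$$h=\frac{MJ(L)}{AL^6}.$$
Let $F$ be the event that the $\omega_0$-cluster of the origin is tame and has at least $2\delta L^4$ vertices in $B_o$. By Lemma 4.3, $\mathbb P(F)\ge c_0L^{-2}$. We work conditionally on $F$.

#### Step 1: Selecting seeds

The selection uses only the independent copies $\omega_g$. Declare the site $o$ *occupied*, with selected seed $g_o=0$ and $T_o=\mathcal D_0\cap B_o$. Then treat the other sites in order.

A site $v$ is *tried* if $v-e_1$ or $v-e_2$ is occupied and no earlier site within distance $2A$ of $v$ has had a clash, as defined below. At a tried site we proceed as follows.

1. Choose an occupied $u\in\{v-e_1,v-e_2\}$ by a fixed rule. Let $\mathcal O_v$ be the union of the sets $\mathcal D_{g_w}$ over the earlier sites $w$ with $\|w-v\|\le A$ at which a seed $g_w$ was selected.

2. Select the first seed $g_v\in B_v$ that is suitable for $(T_u,\mathcal O_v)$ in its own configuration $\omega_{g_v}$, and let $T_v$ be the corresponding set (4.4). If there is no such seed, there is a *miss* at $v$ and we move to the next site.

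3. Choose $y_v\in\mathcal D_{g_v}\cap T_u$ by a fixed rule. Let $\Gamma_v$ be the union of the geodesic $\gamma(g_u,y_v)$ of $\mathcal D_{g_u}$ and the geodesic $\gamma(g_v,y_v)$ of $\mathcal D_{g_v}$. By tameness, $|\Gamma_v|\le CL^2$.

4. There is a *clash* at $v$ if some unselected seed $g$ preceding $g_v$ satisfies
$$\mathcal D_g\cap\Gamma_v\ne\emptyset\quad\text{or}\quad\mathcal X_g\cap\mathcal D_{g_v}\ne\emptyset.\tag{5.2}$$
Otherwise $v$ is *occupied*.

Only nearby seeds matter. Indeed, if $g$ is a seed of the site $w$, then $\mathcal D_g\cup\mathcal X_g$ lies within distance $(A+4)L$ of the center of $B_w$. Also $\mathcal D_{g_u}\cup\mathcal D_{g_v}$ lies within distance $(A+8)L$ of the center of $B_v$. Since $A\ge6$,
$$\|w-v\|>A\quad\Longrightarrow\quad(\mathcal D_g\cup\mathcal X_g)\cap(\mathcal D_{g_u}\cup\mathcal D_{g_v})=\emptyset.\tag{5.3}$$

#### Step 2: Occupied sites give a black chain

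**Lemma 5.4.** *If $v\neq o$ is occupied, then $\mathcal K_{g_v}$ is a black cluster of $\omega$ containing $g_v$. It is adjacent to $\mathcal K_{g_w}$ for some earlier occupied site $w$.*

*Proof.* On $F$, the set $\mathcal K_0$ is the cluster of the origin, by Lemma 4.7.

Since $T_v$ is nonempty, $g_v\notin\mathcal O_v$. Together with (5.3), this shows that $g_v$ lies in no $\mathcal D_g$ with $g$ an earlier selected seed. Since $g_v\in\Gamma_v$ and there is no clash, the same holds for earlier unselected seeds. Hence $g_v\notin S_{g_v}$.

Selected seeds have $\mathcal X_g=\emptyset$, and for earlier unselected seeds $\mathcal X_g$ avoids $\mathcal D_{g_v}$. So Lemma 4.7 applies, and $\mathcal K_{g_v}$ is a cluster of $\omega$. It differs from $\mathcal K_0$, contains a seed and has at most $AL^4$ vertices. It is therefore forced, and hence black.

Next we check that $y_v\in\mathcal K_{g_u}$. This is clear if $u=o$. Otherwise, consider the geodesic $\gamma(g_u,y_v)$. It avoids $\mathcal D_g$ for every selected $g$ preceding $g_u$, by the definition of $T_u$ and by (5.3) at the site $u$. It avoids $\mathcal D_g$ for every unselected $g$ preceding $g_u$, because there is no clash at $v$. So it avoids $S_{g_u}$, and $y_v\in\mathcal K_{g_u}\subseteq S_{g_v}$.

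Thus $\gamma(g_v,y_v)$ starts outside $S_{g_v}$ and ends inside it. Let $x$ be its first vertex in $S_{g_v}$. The vertex before $x$ lies in $\mathcal K_{g_v}$, and $x\in\mathcal K_g$ for some earlier seed $g$. As there is no clash at $v$, the seed $g$ is selected, say $g=g_w$. By (5.3), $\|w-v\|\le A$. Since $v$ was tried, there was no clash at $w$, so $w$ is occupied. ∎

By induction, if infinitely many sites are occupied and the cluster of the origin is black, then the origin lies in an infinite black component.

#### Step 3: Misses and clashes are rare

For $g\in W$, let $\xi_g=(\mathcal D_g,\mathcal X_g)$ if $g$ is a seed, and $\xi_g=\dagger$ otherwise. These variables are independent and take finitely many values. Together with $\mathcal D_0$, they determine the outcome of Step 1.

We reveal $\xi_g$ when $g$ is selected. When a clash occurs at $v$, we also reveal $\xi_g$ for every $g$ preceding $g_v$ in a box $B_w$ with $\|w-v\|\le A$. By (5.3), this reveals every seed that caused the clash.

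All other information about a variable $\xi_g$ says that $g$ was not a suitable seed, or was not a seed satisfying (5.2). Consequently, at every stage, the unrevealed variables are conditionally independent, and each is conditioned on an event containing $\{\xi_g=\dagger\}$. The variables in boxes not yet treated are not conditioned at all.

Suppose $v$ is tried. The sets $T_u$ and $\mathcal O_v$ satisfy the hypotheses of Lemma 4.5. Given the past, a miss therefore has probability at most
$$\exp\big(-h\,c_1L^6/J(L)\big)=e^{-c_1M/A}=:\alpha.$$

Now suppose that $g_v$ has been selected. No clash has occurred within distance $2A$ of $v$, so the unselected variables in boxes $B_w$ with $\|w-v\|\le A$ are all unrevealed. Conditioning on an event that contains $\{\xi_g=\dagger\}$ multiplies probabilities by at most $(1-h)^{-1}\le2$. By a union bound, translation invariance and (4.6), a clash has conditional probability at most
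$$2h\big(|\Gamma_v|\cdot CL^2+|\mathcal D_{g_v}|\cdot C\big)\le ChL^4\le CMJ(L)/L^2=:\beta.$$

Call a site $v\ne o$ *blocked* if there is a miss at $v$ or a clash within distance $2A$ of $v$. An unblocked site $v$ is occupied whenever $v-e_1$ or $v-e_2$ is occupied.

Let $m=(4A+1)^2$, and let $U$ be a set of $k$ sites. If all of them are blocked, then either $U$ contains at least $k/2$ misses, or there are at least $k/(2m)$ clashes among the at most $mk$ sites within distance $2A$ of $U$. Successive conditioning gives
$$\mathbb P(\text{all sites of }U\text{ are blocked}\mid F)\le2^k\alpha^{k/2}+2^{mk}\beta^{k/(2m)}.$$
Let $\kappa>0$. Choose first $M$ large and then $L_0\ge L_1$ large, so that $h\le1/2$ and the right side is at most $2\kappa^k$ for all $L\ge L_0$.

We finish with the usual contour argument. Suppose that the set of sites reachable from $o$ by oriented paths of unblocked sites is finite. The outer boundary of the union of the unit squares centered at these sites is a circuit through $(-\frac12,-\frac12)$, of some length $\ell\ge4$.

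Half of the edges of this circuit have the exterior on their right or above them. The exterior site next to such an edge is blocked, and each site accounts for at most two such edges. So the circuit determines at least $\ell/4$ blocked sites. There are at most $4^\ell$ circuits of length $\ell$. For small $\kappa$, it follows that
$$\mathbb P(\text{finitely many sites are occupied}\mid F)\le\sum_{\ell\ge4}4^\ell\cdot2\kappa^{\ell/4}\le\frac12.$$
The color of the origin is independent of Step 1. By Step 2, $\theta(p,r)\ge r\,\mathbb P(F)/2$, which proves Proposition 5.3. ∎

## 6. Proofs of the remaining results

### 6.1 Proof of Theorem 2.5

Give the vertices independent colors, and let each cluster take the color of its lexicographically first vertex. This realizes the coloring as a translation-equivariant function of independent variables, so it is ergodic.

For $n\ge R$, let $E_n(x)$ be the event that there is a black path from $x+\Lambda_n$ to the complement of $x+\Lambda_{2n}$ whose vertices all lie in clusters of diameter less than $n$. Stopping the path at its first exit shows that $E_n(x)$ depends only on the variables in $x+\Lambda_{5n}$. Let $q(n)=\mathbb P(E_n(0))$.

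The box $\Lambda_{60n}$ is covered by a bounded number of translates of $\Lambda_n$. So the probability that it meets a black cluster of diameter at least $n$ is at most $C_1rN_p^*$, for a constant $C_1\ge1$.

Suppose there is no such cluster and $E_{20n}(0)$ occurs. The stopped path lies in $\Lambda_{60n}$, and its endpoints are more than $20n$ apart. Choose points $x,x'\in n\mathbb Z^d$ within distance $n$ of the two endpoints. Then $E_n(x)$ and $E_n(x')$ both occur, and these events are independent because $\|x-x'\|>18n$. The number of possible pairs is bounded. After increasing $C_1$, we obtain
$$q(20n)\le C_1\big(q(n)^2+rN_p^*\big).$$

We also have $q(R)\le r|\Lambda_R|$. Suppose $r\le c/(1+N_p^*)$, with $c$ so small that $r|\Lambda_R|\le1/(2C_1)$ and $rN_p^*\le1/(4C_1^2)$. By induction, $q(n)\le1/(2C_1)$ for all $n=20^kR$. For these $n$, a black path from $\Lambda_n$ to the complement of $\Lambda_{2n}$ exists with probability at most
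$$q(n)+C_1rN_p^*\le3/4.$$
If $\theta(p,r)$ were positive, ergodicity would force this probability to tend to $1$. Hence $\theta(p,r)=0$. ∎

### 6.2 Proofs of Corollary 2.2 and Theorem 2.4

For Corollary 2.2, note that the vertices of any one color form a divide and color model at $p_c$ with $r>0$. By Theorem 2.1 and ergodicity, this color percolates almost surely. Intersect these events over the palette. ∎

For Theorem 2.4, Proposition 5.1 and (E2) give $\theta(p_c,r)\le Cr^2$. Since $J(L)=1$ for $d\ge9$, we may apply Proposition 5.3 with $L=\max\big(L_0,\lceil\sqrt{M/r}\,\rceil\big)$. Then $L^2\le C/r$, and so $\theta(p_c,r)\ge cr^2$. ∎
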